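\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\eps{\varepsilon}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}

\begin{document}
\title{An elementary proof of the threshold\\ for an $n$-in-a-row type game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Two players claim points of $\Z^2$. Maker, who has $t^\alpha$ points
  on turn $t$, wants $n$ collinear points with none of Breaker's
  between them. Erde and Walters used the Szemer\'edi--Trotter Theorem
  to show that, for $\alpha\ge1$, Breaker can hold out until Maker has
  almost $n$ points per turn if he has $\omega(\log t)$ points on turn
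  $t$, but not if he has $O(\log t)$. We give a short, self-contained
  proof that uses no incidence theorem.

  The same proof works for all $\alpha>0$, and so answers the main
  question left open by Erde and Walters.
\end{abstract}

\section{Introduction}

In the classical $n$-in-a-row game, Maker and Breaker alternately claim
points of $\Z^2$, and Maker tries to own $n$ consecutive points of a
row, column or diagonal. Erde~\cite{Erde} studied the version in which
the number of points claimed goes up by one each turn. He showed that
Maker then needs almost as long as it would take to wait until a whole
row can be claimed at once.

Erde and Walters~\cite{EW} introduced the following game, which is much
more generous to Maker. In round $t$, Maker claims $m(t)$ free points
of $\Z^2$ and then Breaker claims $b(t)$. A \emph{winning segment} is a
line segment, in any direction, that contains at least $n$ of Maker's
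points and none of Breaker's. Maker wins as soon as there is one. As
he can do this in a single turn once $m(t)\ge n$, the question is
whether he can win appreciably sooner.

\begin{defn}
  Let $\tau_n$ be the first round by which Maker can force a winning
  segment. The game is a \emph{Breaker win} if $m(\tau_n)=(1-o(1))n$.
  It is a \emph{Maker win} if, for some $\eps>0$, we have
  $m(\tau_n)<(1-\eps)n$ for all large $n$.
\end{defn}

The main theorem of~\cite{EW} is the case $\alpha\ge1$ of the following.

\begin{theorem}\label{t:main}
  Let $\alpha>0$ and $m(t)=\lfloor t^\alpha\rfloor$. The game is a
  Maker win if $b(t)=O(\log t)$, and a Breaker win if
  $b(t)=\omega(\log t)$.
\end{theorem}

\begin{remark}
  Here $f=\omega(g)$ means that $f/g\to\infty$. Logarithms are natural
  unless a base is shown. Rounding $t^\alpha$ up instead of down would
  make no difference.
\end{remark}

For $\alpha<1$, Erde and Walters obtained a Breaker win only when
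$b(t)=\omega(t^{1-\alpha})$. They asked for the critical exponent
$\beta_c(\alpha)$ of the game with $b(t)=t^\beta$, whether it is ever
positive, and whether it is monotone. Theorem~\ref{t:main} shows that
it is always zero. Our proof also gives a more precise statement.

\begin{theorem}\label{t:precise}
  Let $\alpha>0$ and $m(t)=\lfloor t^\alpha\rfloor$. There are
  constants $k,K>0$, depending only on $\alpha$, such that the
  following hold for every $C\ge1$.
  \begin{enumerate}
  \item[(i)] If $b(t)\ge C\log t$ for all large $t$, then
    $m(\tau_n)\ge(1-K/C)n$ for all large $n$.
  \item[(ii)] If $b(t)\le C\log t$ for all large $t$, then
    $m(\tau_n)<(1-k/C)n$ for all large $n$.
  \end{enumerate}
\end{theorem}

Theorem~\ref{t:main} follows at once, since
$\tau_n\le\lceil n^{1/\alpha}\rceil$ and so $m(\tau_n)\le(1+o(1))n$.
Part~(ii) is in~\cite{EW}, as is part~(i) for $\alpha\ge1$ with
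$K/\sqrt C$ in place of $K/C$.

The difficulty in (i) is that one point of Maker's may help him on many
lines. In~\cite{EW}, the only previous proof we know of, this is
controlled by a version of the Szemer\'edi--Trotter Theorem~\cite{ST}
for segments. That theorem is applied to every final stretch of the
play, and the resulting bounds are transferred to an auxiliary bin
game and summed. We do not need to estimate these incidences. Breaker
simply lists the lines spanned by Maker's points as they appear. On
every line through it except the first, a new point of Maker's is a
crossing with an earlier line, and such crossings are known in advance.
So Breaker need only react to each point on one or two lines, and he
can guard the others by claiming crossings beforehand. The only
geometry needed is that two lines meet at most once.

The two tactics are analysed by standard means, and we give full
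proofs. Lemma~\ref{l:cells} is a form of the pile-splitting argument of
Levcopoulos and Overmars~\cite{LO}; exponential weights were used for
similar games in~\cite{FHK,BFK}. Lemma~\ref{l:windows} adapts the
argument of Erd\H{o}s and Selfridge~\cite{ES} and its biased form, due
to Beck~\cite{Beck}. The two-point cut in Lemma~\ref{l:cut} is taken
from~\cite{EW}. So is Maker's strategy in (ii), which goes back to the
box game of Chv\'atal and Erd\H{o}s~\cite{CE}. The new ingredient is
the marking rule of Section~\ref{s:elem}, which shares the work between
the two tactics.

\section{Elementary remarks}\label{s:elem}

Part (i) of Theorem~\ref{t:precise} will follow from a statement in
which the players' allowances do not change with time.

\begin{proposition}\label{p:fixed}
  Let $q$ be a positive integer, and let $N\ge n\ge\max(8,q^3)$.
  Start from any finite position in which Maker has not won, and call
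  the points he claims from then on \emph{new}. Suppose that he claims
  at most $n$ new points per turn and at most $N$ in all, and that
  Breaker has at least $3q$ points per turn. Then Breaker can ensure
  that any winning segment contains at most $36(n/q)\log N$ new points
  claimed before Maker's winning turn.
\end{proposition}

In this section and the next we work in this setting, assuming that
Maker has not yet won. Put $r=\lceil n/q\rceil$, so that
\[
q^2\le n/q\le r\le 2n/q.
\]
Breaker cannot take a point away from Maker, but he can make it useless
on any one line.

\begin{lemma}\label{l:cut}
  Let $\ell$ be a line through two of Maker's points, one of which is
  $x$. With at most two points, Breaker can ensure that no winning
  segment on $\ell$ ever contains $x$.
\end{lemma}
\begin{proof}
  On each side of $x$, Breaker finds the nearest integer point of
  $\ell$ that is not Maker's, and claims it if it is free. The integer
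  points between these two are all Maker's, so there are fewer than $n$
  of them.
\end{proof}

We call this \emph{cutting $\ell$ at $x$}.

Breaker keeps a list of the lines that contain at least two new points.
After each of Maker's turns he appends, in any order, the lines that
have just qualified. The list always has fewer than $N^2/2$ entries.
For a listed line $\ell$, let $X_\ell$ be the set of integer points
where $\ell$ meets an earlier line of the list. Note that $X_\ell$
never changes once $\ell$ is listed.

Let $P$ be the set of points that Maker has just claimed, and call a
line \emph{rich} if it contains more than $r$ points of $P$. Having
updated the list, Breaker \emph{marks} each $x\in P$
\begin{itemize}
\item on the first listed line through $x$, if there is one, and
\item on one rich line through $x$, if there is one.
\end{itemize}
Thus a mark is a pair consisting of a point and a listed line, and at
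most $2n$ marks are made in each turn. A new point of $\ell$ that is
not marked on $\ell$ is \emph{unmarked on $\ell$}.

\begin{lemma}\label{l:marks}
  Let $\ell$ be a listed line. Of the points unmarked on $\ell$, at
  most $r$ come from any one turn, and at most one lies outside
  $X_\ell$.
\end{lemma}
\begin{proof}
  The first claim is clear for a turn in which $\ell$ is not rich. If
  $\ell$ is rich, then each point of $P$ unmarked on $\ell$ lies on
  another rich line. Each rich line contains more than $r^2/2$ of the
  at most $n^2/2$ pairs from $P$, so there are at most
  $(n/r)^2\le q^2\le r$ rich lines. The first claim follows.

  Before the round in which it was listed, $\ell$ had at most one new
  point. Any later point unmarked on $\ell$ was marked on an earlier
  line of the list, and so lies in $X_\ell$.
\end{proof}

\section{Two weighting arguments}

In each turn Breaker spends at most $2q$ points on cuts, to deal with
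the marked points, and $q$ points on crossings, to deal with the
unmarked ones. He plays any spare points arbitrarily.

\subsection*{Marked points}

Deleting from a listed line the points at which it has been cut leaves
a collection of open intervals, which we call its \emph{cells}. The
marks of a cell are the points in it that are marked on that line.

Breaker enters the marks of the current turn in at most $q$ non-empty
batches, each of size at most $2r$. After each batch he chooses a cell
with the most marks entered so far, and cuts it at a median mark.

\begin{lemma}\label{l:cells}
  At the end of Breaker's turn every cell has at most $8r\log N$ marks.
\end{lemma}
\begin{proof}
  Give a cell with $c$ marks the weight $e^{c/(4r)}$. Consider one
  batch, and let $w$ be the largest weight just after it is entered.
  Each mark in the batch raised the total weight by at most
  $w(1-e^{-1/(4r)})\le w/(4r)$, so the whole batch raised it by at most
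  $w/2$. The cut then replaces a cell of weight $w$ by two of weight at
  most $\sqrt w$. Hence the net increase is at most
  \[
  \frac w2-w+2\sqrt w=2-\frac12\bigl(\sqrt w-2\bigr)^2\le2.
  \]
  Each line joins the list with weight $1$, and there are at most $2N$
  batches in the whole game. So the total weight is at most
  $N^2/2+4N\le N^2$, and every cell has $c\le4r\log(N^2)$.
\end{proof}

\subsection*{Unmarked points}

A \emph{window} of a listed line $\ell$ is a non-empty set of
consecutive points of $X_\ell$. Windows of different lines are regarded
as different. A window is determined by its line and its two ends, so
there are at most $(N^2/2)^3$ windows.

Let $u(W)$ be the number of points of the window $W$ that are unmarked
on its line. Give $W$ the weight $w(W)=2^{u(W)/r}$ if it contains no
point of Breaker's, and $w(W)=0$ otherwise. The \emph{load} of a free
point is the total weight of the windows containing it. After making
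his cuts, Breaker claims $q$ points one at a time, always taking a free
point whose current load is largest.

\begin{lemma}\label{l:windows}
  At the end of Breaker's turn, every window $W$ containing no point of
  Breaker's has $u(W)\le9r\log N$.
\end{lemma}
\begin{proof}
  Let $\lambda$ be the largest load of a free point at the end of one
  of Breaker's turns. Claiming a point lowers the total weight by the
  load of that point, and raises no load. So the $q$ points just
  chosen lowered the total weight by at least $q\lambda$.

  Suppose that Maker next claims the set $P$. For each existing window
  $W$, Lemma~\ref{l:marks} shows that $u(W)$ rises by at most
  $\min(r,|P\cap W|)$. Since $2^y\le1+y$ for $0\le y\le1$, the total
  weight of these windows rises by at most
  \[
  \sum_W w(W)\,\frac{|P\cap W|}{r}
  =\frac1r\sum_{x\in P}\ \sum_{W\ni x}w(W)
  \le\frac{n\lambda}{r}\le q\lambda.
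  \]
  Thus Maker restores no more than Breaker has just removed, and any
  net gain comes from windows of newly listed lines. Such a window
  starts with $u(W)\le r+1$, and so with weight at most $4$. The total
  weight is therefore at most $4(N^2/2)^3\le N^6$. Hence each window of
  non-zero weight has $u(W)\le6r\log_2N\le9r\log N$.
\end{proof}

\section{Upper bounds}

\begin{proof}[Proof of Proposition~\ref{p:fixed}]
  Let Breaker play as above, and suppose that Maker forms a winning
  segment $S$ on a line $\ell$. We count the new points in $S$ just
  before his winning turn. If $\ell$ is not listed, there is at most
  one. Otherwise, Lemma~\ref{l:cut} shows that $S$ lies in a single
  cell of $\ell$, so it has at most $8r\log N$ points marked on $\ell$
  by Lemma~\ref{l:cells}. Also, $S\cap X_\ell$ is either empty or a
  window with no point of Breaker's. So, by Lemmas~\ref{l:marks}
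  and~\ref{l:windows}, $S$ has at most $1+9r\log N$ points unmarked on
  $\ell$. The total is at most $18r\log N\le36(n/q)\log N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:precise}(i)]
  Let $n$ be large, and put
  \[
  \gamma=\frac1{2\alpha+2},\qquad
  q=\left\lfloor\frac{C\gamma\log n}3\right\rfloor,\qquad
  N=n^{1+1/\alpha}.
  \]
  Breaker plays arbitrarily in the rounds $t\le n^\gamma$, during which
  Maker claims at most $n^{\gamma(\alpha+1)}=\sqrt n$ points. In the
  rounds $n^\gamma<t\le n^{1/\alpha}$ we have $b(t)\ge3q$, while Maker
  claims at most $n$ points per turn and at most $N$ in all. In these
  rounds Breaker follows Proposition~\ref{p:fixed}. If Maker wins in a
  round $t\le n^{1/\alpha}$, then
  \[
  m(t)\ge n-\sqrt n-\frac{36n\log N}{q}
  =\left(1-\frac{216(\alpha+1)^2}{\alpha C}-o(1)\right)n.
  \]
  In all later rounds $m(t)\ge n$. So we may take
  $K=217(\alpha+1)^2/\alpha$.
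\end{proof}

\section{Lower bounds}

Maker spreads his points evenly over a shrinking family of parallel
lines.

\begin{proof}[Proof of Theorem~\ref{t:precise}(ii)]
  Let $\gamma=1/(2\alpha+2)$ as before, and put $k=\alpha\gamma/10$ and
  $\eps=k/C<1/20$. For large $n$, let $s=\lfloor n^\gamma\rfloor$ and
  $B=\lceil(C/\alpha)\log n\rceil$. There are $\Theta(n^{1/\alpha})$
  rounds in which
  \[
  (1-2\eps)n\le m(t)<(1-\eps)n,
  \]
  and $\gamma<1/\alpha$, so we may choose $s+1$ consecutive such
  rounds. In each of them $m(t)\ge n/2$ and $b(t)\le B$.

  At the start of these rounds Maker picks $Bs+1$ horizontal lines with
  no claimed points. For $j=s,s-1,\dots,1$ in turn, he has $Bj+1$ lines
  with no point of Breaker's, and he adds at least
  \[
  \left\lfloor\frac{n/2}{Bj+1}\right\rfloor\ge\frac n{4Bj}-1
  \]
  points to each. Breaker's reply touches at most $B$ of them, and
  Maker keeps $B(j-1)+1$ untouched ones. After $s$ rounds one line
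  remains. It contains no point of Breaker's, and at least
  \[
  \sum_{j=1}^s\left(\frac n{4Bj}-1\right)\ge\frac{n\log s}{4B}-s
  =\left(\frac{\alpha\gamma}{4C}-o(1)\right)n\ge2\eps n
  \]
  of Maker's. In the last of the chosen rounds he adds at least
  $(1-2\eps)n$ points to this line and wins. Hence
  $m(\tau_n)<(1-\eps)n$.
\end{proof}

\section{Extensions of the results}

The proof applies in $\Z^d$ for every $d\ge2$, with the same constants.
On the boards $\Q^d$ and $\R^d$ only the cuts need changing. Breaker
claims a free point on each side of the median mark $x$, so close that
$x$ is the only point of Maker's between them, and these two points
divide the cell into three. The middle cell has weight less than $2$,
so each batch now adds at most $4$ to the total weight, and
Lemma~\ref{l:cells} still holds for $N\ge16$.

Erde and Walters also considered a \emph{directed} game, in which each
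of Breaker's points blocks only one line, of his choice. They showed
that for $\alpha<1$ Maker wins it whenever $b(t)=o(t^{1-\alpha})$. So
in this range it is essential that a point claimed in
Lemma~\ref{l:windows} removes weight from all the lines through it.

\section{Open questions}

When $b(t)\sim C\log t$ and $C$ is large, Theorem~\ref{t:precise}
determines $n-m(\tau_n)$ up to a factor depending only on $\alpha$. We
have not tried to optimise this factor.

\begin{question}
  For $m(t)=\lfloor t^\alpha\rfloor$ and $b(t)=\lceil C\log t\rceil$,
  does $m(\tau_n)/n$ converge? If so, what is its limit?
\end{question}

The last question of~\cite{EW} concerns the game in which Maker needs
$n$ points whose convex hull avoids Breaker's points. Our marking rule
relies on two lines meeting at most once, and does not apply there.

\begin{question}
  Is the threshold for the convex hull game polylogarithmic in $t$?
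\end{question}

\end{document}
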